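# The query complexity of greedy adversarial equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mangoubi and Vishnoi showed that an $(\varepsilon,\sigma)$-greedy adversarial equilibrium of a $b$-bounded function with $L$-Lipschitz Hessian can be found, at some tolerance at most $\varepsilon$, with $O(d^8L^2b^{37}\varepsilon^{-19}\sigma^{-132})$ queries. With the same oracle we obtain the dimension-free bound $\tilde O\big(L^{1/2}b^2(\varepsilon^{-5/2}\sigma^{-1}+\varepsilon^{-3/2}\sigma^{-3})\big)$. We prove a lower bound against all randomized algorithms that matches it up to logarithms whenever $\sigma$ exceeds $\sqrt\varepsilon$ by a polylogarithmic factor. In particular, for fixed $b,L,\sigma$ the query complexity is $\tilde\Theta(\varepsilon^{-5/2})$. We also show that equilibria exist for every prescribed $\varepsilon,\sigma>0$.

## 1. Introduction

### 1.1 The problem

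Let $\mathcal F_d(b,L)$ be the class of $C^2$ functions $f:\mathbb R^d\times\mathbb R^d\to[-b,b]$ with $L$-Lipschitz Hessian. A *query* at $(x,y)$ returns $f$, $\nabla_yf$ and $\nabla_y^2f$. Put
$$m(x,y)=\max\Big\{\|\nabla_yf(x,y)\|,\ \tfrac1L\big(\lambda_{\max}\nabla_y^2f(x,y)\big)_+^2\Big\}.$$

The following notions are from [MV]. Fix $x$, let $F=f(x,\cdot)$, and let $e>0$. A segment with unit direction $v$ is *$e$-greedy* if at each of its points
$$\langle\nabla F,v\rangle>e,\qquad\text{or}\qquad v^\top\nabla^2F\,v>\sqrt{Le}\ \text{ and }\ \langle\nabla F,v\rangle\ge-e .$$
A point $z$ is *$e$-reachable* from $y$ if a finite, possibly empty, chain of such segments leads from $y$ to $z$. The *greedy max* $g_e(x,y)$ is the supremum of $f(x,z)$ over these $z$. No greedy segment starts at a point with $m\le e$, so
$$m(x,y)\le e\quad\Longrightarrow\quad g_e(x,y)=f(x,y).\tag{1}$$

**Definition.** Let $\zeta\sim\mathcal N(0,I_d)$ and $S(x)=\mathbb E\min\{g_e(x+\sigma\zeta,y^\star),\,g_e(x^\star,y^\star)\}$. The point $(x^\star,y^\star)$ is an *$(e,\sigma)$-greedy adversarial equilibrium*, or *$(e,\sigma)$-equilibrium*, if
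$$m(x^\star,y^\star)\le e,\qquad\|\nabla S(x^\star)\|\le e,\qquad\lambda_{\min}\nabla^2S(x^\star)\ge-\sqrt e .$$

The expectation is well defined. For a fixed number of segments, the pairs ($x$, vertex list) describing a greedy path from $y$ that ends above a given value form a locally closed, hence σ-compact, set. Projecting to $x$ shows that $g_e(\cdot,y)$ is Borel.

*Convention on paths.* The algorithm of [MV] produces polygonal paths, but their definition also permits curves and finitely many exceptional points. Their proof relies on (1). On a curve this forces "second derivative" to mean the Hessian along the tangent, without the acceleration term. Theorems 1 and 2 below remain valid for that larger class of paths. Their proofs use only that polygonal greedy paths are allowed, and that no greedy path can move inside the open set $\{m<e\}$.

### 1.2 Previous results

Mangoubi and Vishnoi [MV] proved that if $\sigma\le1/\sqrt{\varepsilon d}$, then an $(\varepsilon^\star,\sigma)$-equilibrium exists for some $\varepsilon^\star\le\varepsilon$. For $b,L\ge1$ and $\varepsilon,\sigma\le1$, their algorithm finds one with probability $9/10$ using
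$$O\big(d^8L^2b^{37}\varepsilon^{-19}\sigma^{-132}\big)$$
queries.

Keswani, Mangoubi, Sachdeva and Vishnoi [KMSV] gave a dimension-free polynomial bound for a different, first-order equilibrium. That notion imposes no curvature condition on the max-player.

I know of no better upper bound for the second-order notion, and of no lower bound for it. The exponential lower bounds of [DSZ, BCCH] concern stationary points of constrained min-max problems, which is a different solution concept.

### 1.3 New results

Throughout, let
$$\gamma=\min\{\varepsilon\sigma,\ \sqrt\varepsilon\,\sigma^2\},\qquad N=\frac b\gamma,\qquad M=\frac{b\sqrt L}{\varepsilon^{3/2}} .$$

**Theorem 1 (upper bound).** For all $d$ and all $b,L,\varepsilon,\sigma>0$ there is a randomized algorithm with the following guarantee. Given $f\in\mathcal F_d(b,L)$ and any starting point, it makes
$$O\Big((1+N)\big(1+M+\sqrt{NM}\big)\log^2(2+N)\Big)$$
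queries. With probability at least $9/10$ it returns $\varepsilon^\star\in[\varepsilon/2,\varepsilon]$ and an $(\varepsilon^\star,\sigma)$-equilibrium. The implied constant is universal.

For $b,L\ge1$ and $\varepsilon,\sigma\le1$, this gives the bound in the abstract.

**Theorem 2 (lower bound).** There are universal constants $c,C>0$ such that the following holds. Suppose $N,M\ge C$ and $\sigma\ge C(\log N)^3\sqrt{\varepsilon/L}$. Suppose also that

* (a) $d\ge C(M^2+\log N)$, or
* (b) $L\sigma^3\ge b$ and $d\ge C\log N$.

Consider a randomized algorithm that, for every $f\in\mathcal F_d(b,L)$, outputs with probability at least $1/2$ a point that is an $(\varepsilon^\star,\sigma)$-equilibrium for some $\varepsilon^\star\in(0,\varepsilon]$. Then it makes at least $cNM$ queries in the worst case. The hard functions are $C^\infty$, and the bound holds even if a query returns all derivatives in both variables.

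**Theorem 3 (existence).** Every $f\in\mathcal F_d(b,L)$ has an $(\varepsilon,\sigma)$-equilibrium for every $\varepsilon,\sigma>0$.

Theorems 1 and 2 have two immediate consequences.

* Let $L\ge1$, $N\ge C$ and $\sigma\ge C\sqrt\varepsilon\,(\log N)^3$. Then $N=b/(\varepsilon\sigma)\le M$. So, up to a factor $O(\log^2N)$, the dimension-free query complexity is
$$\frac{b^2\sqrt L}{\sigma\,\varepsilon^{5/2}} .$$
* Fix any $b,L,\sigma$ and let $\varepsilon\to0$. Part (b), applied with $\min\{b,L\sigma^3\}$ in place of $b$, shows that $\Omega(\varepsilon^{-5/2})$ queries are needed already for $d=O(\log(1/\varepsilon))$. This lies within the range $\sigma\le1/\sqrt{\varepsilon d}$ of [MV]. So the exponent $5/2$ cannot be lowered even at the cost of a factor $\mathrm{poly}(d)$.

The problem is therefore strictly harder than finding an approximate local minimum, which takes $O(\varepsilon^{-3/2})$ queries [NP]. I do not know whether Theorem 1 is optimal for $\sigma\ll\sqrt\varepsilon$.

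### 1.4 Ideas and credit

From [MV] and [KMSV] we take accept/reject random search in $x$, the use of one greedy path as a lower bound on $g_e$, and a tolerance that grows during the run. Three ingredients are new.

1. The tolerance is a function of the current *value* of $f$. A trial that is far below the current value then has a large slack and can take long steps.
2. An ascent routine whose cost is only linear in the inverse slack. It uses the fact that a greedy path can move in any direction, by zigzagging, where the curvature is large.
3. A lower bound that hides a thin plateau, impassable for greedy paths, at one of about $M$ heights above one of about $N$ regions of $x$-space.

## 2. Small shortfall implies equilibrium

Given $(x^\star,y^\star)$ and $e$, define the *shortfall*
$$u(\zeta)=\big(g_e(x^\star,y^\star)-g_e(x^\star+\sigma\zeta,y^\star)\big)_+\in[0,2b].$$
Let $v$ be a unit vector and $Z=\langle v,\zeta\rangle$. Differentiating the Gaussian density gives
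$$\langle\nabla S(x^\star),v\rangle=-\frac{\mathbb E[Zu]}\sigma,\qquad v^\top\nabla^2S(x^\star)v=-\frac{\mathbb E[(Z^2-1)u]}{\sigma^2}.\tag{2}$$
Set $\Lambda=4\ln(24(1+N))$.

**Lemma 4.** If $e\ge\varepsilon/2$, $m(x^\star,y^\star)\le e$ and $\mathbb Eu\le\gamma/(4\Lambda)$, then $(x^\star,y^\star)$ is an $(e,\sigma)$-equilibrium.

*Proof.* Since $\Lambda\ge1$, we have $\max\{|Z|,Z^2\}\le\Lambda+Z^2\exp((Z^2-\Lambda)/4)$. Also $\mathbb E[Z^2\exp(Z^2/4)]=2^{3/2}<3$. Therefore
$$\mathbb E\big[\max\{|Z|,Z^2\}\,u\big]\le\Lambda\,\mathbb Eu+6b\exp(-\Lambda/4)\le\gamma/2 .$$
By (2) and $u\ge0$, we get $\|\nabla S(x^\star)\|\le\varepsilon/2\le e$ and $\lambda_{\min}\nabla^2S(x^\star)\ge-\sqrt\varepsilon/2\ge-\sqrt e$. ∎

## 3. Greedy ascent with small slack

Fix $x$ and $e$, and write $F=f(x,\cdot)$ and $m(z)=m(x,z)$. Measure lengths in units of $\sqrt{e/L}$ and values in units of $\tau_e=e^{3/2}/\sqrt L$. In these units $e=L=1$, which we assume in Lemmas 5 and 6. In particular,
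$$\|\nabla F(z+s)-\nabla F(z)-\nabla^2F(z)s\|\le\|s\|^2/2.\tag{3}$$

**Lemma 5 (zigzag).** Suppose a unit vector $v$ satisfies $v^\top\nabla^2F\,v>1$ and $|\langle\nabla F,v\rangle|<1$ at every point of $[z,z']$. Then $z'$ is reachable from $z$.

*Proof.* By compactness, both inequalities hold on a neighbourhood of $[z,z']$ for all unit vectors close enough to $v$ or $-v$. Choose $R$ so large that the two vectors $\frac12(z'-z)\pm Rv$ have such directions. Divide both by $n$ and follow them alternately, $n$ times each. This path ends at $z'$. For large $n$ it stays in the neighbourhood, so it is greedy. ∎

The zigzag only certifies reachability. The algorithm never computes it.

**Lemma 6 (one round).** Let $\delta,\ell\in(0,1/20]$. From any starting point, $O(1+\ell/\delta)$ queries suffice to find a reachable point $z$ such that either

* (i) $m(z)\le(1+\delta)^2$ and $z$ is within distance $\ell$ of the start, or
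* (ii) $F(z)$ exceeds the starting value by at least $\ell^2/4$.

*Proof.* Let $t=\min\{\delta,\ell\}$. At the current point $z$, query $p=\nabla F(z)$ and $H=\nabla^2F(z)$. Let $\lambda$ be the top eigenvalue of $H$, with a unit eigenvector $v$ satisfying $\langle p,v\rangle\ge0$. Apply the first rule whose condition holds.

1. If $\|p\|>1+\delta$, solve $\dot s=p+Hs$, $s(0)=0$, until first $\|s\|=t$ or $\|p+Hs\|=1+\delta/2$. Move to $z+s$.
2. If $\lambda\le1+\delta$, stop.
3. If $\lambda>2$, move to $z+v$ and stop.
4. If $\langle p,v\rangle\ge1/2$, move to $z+tv$.
5. Otherwise move to $z+tw$, where $w$ is the vector $v$ from the *first* use of rule 5 in this round.

Repeat, and also stop once the lengths of the moves sum to at least $\ell$. The length of a move is the distance between its endpoints. Stopping by rule 2 gives (i).

*Each move is reachable.* In rule 1, the quadratic $\langle p,s\rangle+\frac12s^\top Hs$ increases at rate at least 1 while $s$ stays in a ball. So the flow stops in finite time. By (3), the slope of $F$ along the unit tangent is at least $1+\delta/2-t^2/2>1$. Hence a fine inscribed polygon is greedy, and the gain in $F$ is at least the length of the move. If the move is shorter than $t$, then $\|\nabla F(z+s)\|\le1+\delta/2+t^2/2<1+\delta$, so rule 1 does not apply next.

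In rules 3 and 4, the curvature along the segment exceeds 1 because the Hessian is 1-Lipschitz. The slope is therefore increasing, and it starts nonnegative. The gains are at least $1/2$ and $t/2$, respectively.

In rule 5 we have $1+\delta<\lambda\le2$. Within distance $t$ of $z$,
$$v^\top\nabla^2F\,v>1,\qquad|\langle\nabla F,v\rangle|\le\tfrac12+2t+\tfrac{t^2}2<1 ,$$
where we used (3) and $Hv=\lambda v$. So Lemma 5 applies.

*Number of queries.* Of any two consecutive moves, at least one has length at least $t$. So there are $O(1+\ell/t)=O(1+\ell/\delta)$ queries.

*Total gain.* Leave aside a possible final use of rule 3. Let $\alpha$ be the total length of the moves made by rules 1 and 4, and $\beta$ that of the moves made by rule 5. Then $\alpha+\beta\le\ell+t\le1/10$. Rules 1 and 4 gain at least $\alpha/2$ in total.

Suppose rule 5 is used, first at $z_0$ with top eigenvalue $\lambda_0\in(1,2]$. Consider a point $z$ on the straight segment of a rule-5 move, reached after total rule-5 length $\beta'$. Then $z-z_0=\beta'w+r$ with $\|r\|\le\alpha$. By (3),
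$$\langle\nabla F(z),w\rangle\ge\lambda_0\langle z-z_0,w\rangle-\tfrac12(\alpha+\beta')^2\ge\beta'-2\alpha-\tfrac12(\alpha+\beta')=\tfrac12\beta'-\tfrac52\alpha .$$
Integrating over $\beta'\in[0,\beta]$ shows that the total gain is at least
$$\frac\alpha2+\frac{\beta^2}4-\frac{5\alpha\beta}2\ \ge\ \frac{\alpha+\beta^2}4\ \ge\ \frac{(\alpha+\beta)^2}4 .$$
This bound also holds when $\beta=0$. If the round ends because $\alpha+\beta\ge\ell$, we get (ii). If it ends by rule 3, a further $1/2$ is gained, and again (ii) holds. ∎

We return to the original units.

**Lemma 7 (ascent).** Given $y$, $e>0$, $\Delta>0$ and $\delta\in(0,1/20]$, one can find a point $z$ that is $e$-reachable from $y$ and satisfies
$$F(z)\ge F(y)+\Delta\qquad\text{or}\qquad m(z)\le(1+\delta)^2e,$$
using $O\big(1+\delta^{-1}(\Delta/\tau_e+\sqrt{\Delta/\tau_e})\big)$ queries.

*Proof.* If $\Delta/\tau_e\le1/1600$, run one round with $\ell=2\sqrt{\Delta/\tau_e}$. Otherwise run $\lceil1600\Delta/\tau_e\rceil$ rounds with $\ell=1/20$, stopping early if (i) occurs. ∎

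**Lemma 8.** For all $x,y$ and $e>0$ there is a point $z$ with $m(x,z)\le e$ and $f(x,z)\le g_e(x,y)$.

*Proof.* Take a reachable $z_1$ with $F(z_1)>g_e(x,y)-\tau_e/1600$. A round from $z_1$ with $\ell=1/20$ cannot end in (ii). So for each $\delta$ it gives a reachable point $z_\delta$ with $m(z_\delta)\le(1+\delta)^2e$, lying in a fixed ball around $z_1$. Take a limit point as $\delta\to0$. ∎

## 4. Existence and the algorithm

### Proof of Theorem 3

Let $V_0=\inf\{f(x,y):m(x,y)\le\varepsilon\}$. By Lemma 8, this set is nonempty and $g_\varepsilon\ge V_0$ everywhere. Choose $(x^\star,y^\star)$ with $m\le\varepsilon$ and $f\le V_0+\gamma$. By (1), its shortfall satisfies $0\le u\le\gamma$ pointwise. Then (2) gives $\|\nabla S(x^\star)\|\le\gamma/\sigma\le\varepsilon$ and $\lambda_{\min}\nabla^2S(x^\star)\ge-\gamma/\sigma^2\ge-\sqrt\varepsilon$. ∎

### Proof of Theorem 1

For $V\in[-b,b]$ define the tolerance
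$$e(V)=\varepsilon\,2^{-(V+b)/(2b)}\in[\varepsilon/2,\varepsilon].$$
Call $(x,y)$ *admissible* if $m(x,y)<e(f(x,y))$. Put $a_0=\gamma/(8\Lambda)$ and $T=\lceil20b/a_0\rceil=\lceil160\Lambda N\rceil$.

**Initialization.** Apply Lemma 7 at the starting point with $e=\varepsilon/4$, $\delta=1/20$ and $\Delta=3b$. A gain of $3b$ is impossible. So after $O(1+M)$ queries we have a point with $m<\varepsilon/2$, which is admissible.

**One trial.** Let the current admissible point be $(x,y)$, with $V=f(x,y)$. Draw $\zeta\sim\mathcal N(0,I_d)$, and set $x'=x+\sigma\zeta$, $F=f(x',\cdot)$ and $z=y$. For $a=2b,b,b/2,\dots$, as long as $a>a_0$, perform the following *phase*.

* If $F(z)<V-a/2$, replace $z$ by the output of Lemma 7 started at $z$, with $e=e(V)$, $\Delta=a/2$ and $\delta=a/(40b)$.
* If still $F(z)<V-a/2$, *accept*: make $(x',z)$ the current point and end the trial.

If no phase accepts, keep $(x,y)$.

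**Output.** Run $T$ trials and choose $k$ uniformly from $\{0,\dots,T-1\}$. Return the current point $(x^\star,y^\star)$ after $k$ trials, together with $\varepsilon^\star=e(f(x^\star,y^\star))$.

*Admissibility is preserved.* By induction, phase $a$ starts with $F(z)\ge V-a$. If it accepts, the call to Lemma 7 gained less than $a/2$. Hence
$$m(x',z)\le(1+\delta)^2e(V)\le2^{a/(4b)}e(V)<e(F(z)).$$
The middle step uses $(1+\delta)^2\le\exp(a/(20b))$, and the last uses $F(z)<V-a/2$.

*Correctness.* The final $z$ of a trial is $e(V)$-reachable from $y$, so $g_{e(V)}(x',y)\ge F(z)$. By (1), $g_{e(V)}(x,y)=V$. Let $V'\le V$ be the current value after the trial. If the trial accepts, then $F(z)=V'$. Otherwise $F(z)\ge V-a_0$. In both cases, the shortfall of $(x,y)$ at tolerance $e(V)$ satisfies
$$u(\zeta)\le a_0+(V-V').$$

Let $D_k\ge0$ be the conditional expectation of $V-V'$ in trial $k+1$, given the first $k$ trials. The decreases telescope, so $\sum_{k<T}\mathbb ED_k\le2b$. For the random index $k$, Markov's inequality gives $D_k\le20b/T\le a_0$ with probability at least $9/10$. In that case the output has $\mathbb E_\zeta u\le2a_0=\gamma/(4\Lambda)$, and Lemma 4 applies.

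*Cost.* Since $b/\tau_{e(V)}=\Theta(M)$, phase $a$ costs
$$O\Big(1+\frac ba\Big(\frac{aM}b+\sqrt{\frac{aM}b}\Big)\Big)=O\big(1+M+\sqrt{Mb/a}\big)$$
queries. There are $O(\Lambda)$ phases. The last terms form a geometric series with sum $O(\sqrt{Mb/a_0})=O(\sqrt{\Lambda NM})$. So one trial costs $O(\Lambda(1+M+\sqrt{NM}))$ queries. Multiplying by $T$ proves the theorem. ∎

## 5. The lower bound

We build a landscape in which, with constant probability, noise in $x$ sends the max-player far downhill, after which she can climb back to near the top. We then hide a plateau that blocks this climb for a fraction of order $1/N$ of the perturbations. The plateau destroys most candidate equilibria, and locating it takes of order $NM$ queries.

In this section $\|D^j\cdot\|$ is the operator norm of the $j$-th derivative in all variables, and $O(1)$ denotes a universal constant. We first work in normalized units, with height $A\ge100$ and noise level $s\ge5$.

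### 5.1 Two landscapes

**Lemma 9.** Let $k=\lceil10^4A^2\rceil$, or let $k=1$ and assume $A\le s^3$. There are $C^\infty$ functions $G:\mathbb R^k\times\mathbb R^k\to[0,A]$ and $\omega:\mathbb R^k\to[0,1]$ with the following properties.

* **(L1)** $\|D^3G\|=O(1)$, and $\|D^j\omega\|=O(1)$ for $j\le3$. Moreover $\|DG(\xi,y)\|$ and $\|D^2G(\xi,y)\|$ are $O(1)$ when $\xi\in\operatorname{supp}\omega$.
* **(L2)** For each $\theta\in(0,1)$ there is $\eta\in(0,1)$, depending only on $\theta$, such that if $A\ge2/\theta$ then
$$\|\nabla_yG\|\le\eta\ \text{ and }\ \lambda_{\max}\nabla_y^2G\le\eta\quad\Longrightarrow\quad G\ge(1-\theta)A .$$
* **(L3)** For a universal $c_1\in(0,1)$ and all $\xi,y$,
$$\Pr\big[\omega(\xi+s\zeta)=1\text{ and }G(\xi+s\zeta,y)\le0.7A\big]\ge c_1 .$$

*Proof.* Fix an even $C^\infty$ probability density $\rho$ that is positive exactly on $(-1,1)$.

**The case $k=\lceil10^4A^2\rceil$.** Take $\omega\equiv1$. With $z=y-\xi$, define
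$$p=\frac1{\sqrt k}\sum_{i=1}^k\sin z_i,\qquad q=\frac1k\sum_{i=1}^k\sin^2z_i,\qquad P=\sqrt{1+p^2}+\frac{6A}5q .$$
Let $G=\Theta(P)$, where $\Theta=\min\{\cdot,A\}*\rho$. The function $\Theta$ is nondecreasing, is at most $A$, and is the identity on $(-\infty,A-1]$.

For $j=1,2,3$, the $j$-th derivatives of $p$ and $q$ in $z$ are diagonal tensors. Their entries are at most $k^{-1/2}$ and $2^{j-1}/k$ in absolute value, respectively. So these derivatives of $p$ and of $Aq$ have norm $O(1)$. The first three derivatives of $\sqrt{1+t^2}$ and of $\Theta$ are bounded, and (L1) follows from the chain rule.

For (L2), suppose $G<A-1$. Then $G=P$ near this point, and $q\le5/6$. Hence $\|\nabla_yp\|^2=1-q\ge1/6$. If $|p|\ge1$, then
$$\|\nabla_yG\|\ge\frac1{\sqrt{12}}-\frac{6A}{5\sqrt k}>\frac14 .$$
If $|p|<1$, then testing the Hessian in the direction $\nabla_yp$ gives
$$\lambda_{\max}\nabla_y^2G\ge\frac{2^{-3/2}}6-\frac1{\sqrt k}-\frac{12A}{5k}>\frac1{20}.$$
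So $\eta=1/20$ works.

For (L3), after the noise is added the $z_i$ are independent Gaussians of variance $s^2$. Thus $\mathbb Ep^2\le1+k\exp(-s^2)$ and $\mathbb Eq\le\frac12(1+\exp(-2s^2))$. With $s\ge5$ and $A\ge100$ this gives $\mathbb EP\le0.62A$. By Markov's inequality, $G=P\le0.7A$ with probability at least $1/10$.

**The case $k=1$, $A\le s^3$.** Let $U=\operatorname{dist}(\cdot,2A\mathbb Z)*\rho$, a smoothed triangle wave with $A-U(y)=U(y+A)$. Fix two smooth $[0,1]$-valued functions:

* $w_0$ has period 1, is supported in $(0,\frac12)+\mathbb Z$, and equals 1 on $[0.1,0.4]$;
* $\omega_0$ has period $\frac12$, is supported in $(0.1,0.4)+\frac12\mathbb Z$, and equals 1 on $[0.2,0.3]$.

Put $w_+(\xi)=w_0(\xi/s)$, $w_-(\xi)=w_0(\xi/s-\frac12)$, $\omega(\xi)=\omega_0(\xi/s)$, and
$$G=A-w_+(\xi)\,(A-U(y))-w_-(\xi)\,U(y).$$
The supports of $w_+$ and $w_-$ are disjoint.

The first three derivatives of $U$ are $O(1)$, so $\|D^3G\|=O(1+A/s^3)=O(1)$. Near a point with $\xi\in\operatorname{supp}\omega$, the function $G$ equals $U$ or $A-U$. This proves (L1).

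For (L2), suppose $G<(1-\theta)A$. By symmetry assume $w_+(\xi)(A-U(y))>\theta A$. Then $w_+(\xi)>\theta$ and $U(y)<A-2$, so $y$ is not within distance 1 of a peak of the wave. If $y$ is not within distance 1 of a valley either, then $|U'(y)|=1$. At offset $t\in[-1,1]$ from a valley, $U'=2\int_0^t\rho$ and $U''=2\rho(t)$. Here $\max\{|U'|,U''\}$ is continuous and positive in $t$, so it is at least a universal constant. Thus a small multiple of $\theta$ serves as $\eta$.

For (L3), the variable $\xi/s+\zeta$ lies in each of $[0.2,0.3]+\mathbb Z$ and $[0.7,0.8]+\mathbb Z$ with probability at least a universal constant. On both events $\omega=1$. On one of them $G=\min\{U(y),A-U(y)\}\le A/2$. ∎

### 5.2 Hiding a plateau

Let $n\ge1$ be an integer with $n^3\le s$. Write $x=(\xi,x_0,x_1,\dots,x_n)$. Any further coordinates of $x$ and $y$ are unused.

**Cells.** Take a smooth 1-periodic function $w:\mathbb R\to[0,1]$ that is supported in $(0,\frac12)+\mathbb Z$, equals 1 on $[\frac1{16n},\frac12-\frac1{16n}]$, and has $|w^{(j)}|=O(n^j)$ for $j\le3$. For $a\in\{0,1\}^n$ define
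$$W_a(x)=\prod_{l=1}^nw\Big(\frac{8nx_l}s-\frac{a_l}2\Big).$$
These functions have pairwise disjoint closed supports. The $j$-th derivative of each factor is $O((n^2/s)^j)=O(n^{-j})$, so $\|D^jW_a\|=O(1)$ for $j\le3$.

If $E\subset\mathbb R$ has period $\ell$ and density $\alpha$, then any Gaussian of variance $s^2$ gives $E$ a mass within $\ell/s$ of $\alpha$. To see this, integrate by parts: a primitive of $1_E-\alpha$ is bounded by $\ell$, and the Gaussian density has total variation at most $1/s$. Taking $\ell=s/(8n)$, we get for every $x$
$$\begin{aligned}\Pr[W_a(x+s\zeta)=1]&\ge\big(\tfrac12-\tfrac1{4n}\big)^n\ge2^{-n-1},\\ \Pr[W_a(x+s\zeta)\ne0]&\le\big(\tfrac12+\tfrac1{8n}\big)^n\le2^{-n+1}.\end{aligned}\tag{4}$$

**Windows.** Fix a smooth 20-periodic $\chi:\mathbb R\to[0,1]$ that is supported in $(0,1)+20\mathbb Z$ and equals 1 on $[\frac14,\frac34]$. For $i\in\{0,\dots,19\}$ put $\chi_i(x)=\chi(x_0/s-i)$.

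**Plateaus.** Fix a smooth $\beta:\mathbb R\to[-\frac12,\frac12]$ supported in $(-\frac12,\frac12)$, with $\beta(t)=t$ for $|t|\le\frac14$. Let $J=\mathbb Z\cap[0.7A+1,\,0.8A]$, so that $|J|\ge A/20$. For $j\in J$ define
$$G_{a,j,i}(x,y)=G(\xi,y)-\omega(\xi)\,W_a(x)\,\chi_i(x)\,\beta\big(G(\xi,y)-j\big).$$
This function takes values in $[0,A]$. By (L1), there is a universal $C_0\ge1$ that bounds both $\|D^3G\|$ and $\|D^3G_{a,j,i}\|$.

When $\omega W_a\chi_i=1$, the function $G_{a,j,i}(x,\cdot)$ is constant on the open set $\{y:|G-j|<\frac14\}$. No greedy path, at any tolerance, can cross this set. So a greedy path that starts where $G\le0.7A$ stays where $G<j$, and $G_{a,j,i}\le0.8A+1$ along it.

### 5.3 Constants and scaling

Let $\varphi$ be the standard normal density, and define
$$\Gamma_1(t)=\sum_{t'\in t+20\mathbb Z}t'\varphi(t'),\qquad\Gamma_2(t)=\sum_{t'\in t+20\mathbb Z}(t'^2-1)\varphi(t').$$
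Every term of $\Gamma_2$ is positive for $t\in[2,18]$. The function $\psi(t)=t\varphi(t)$ is strictly decreasing on $[1,\infty)$, so for $t\in[2,9]$,
$$\Gamma_1(t)=\sum_{l\ge0}\big[\psi(t+20l)-\psi(20-t+20l)\big]>0 .$$
Also $\Gamma_1(20-t)=-\Gamma_1(t)$. Hence $\Gamma_1$ has constant sign on each of $[2,9]$ and $[11,18]$. On these two intervals, $|\Gamma_1|$ and $\Gamma_2$ lie between universal constants $0<\kappa_-\le\kappa_+$.

Fix the universal constants
$$\theta=\frac{c_1\kappa_-}{160\kappa_+},\qquad c_2=\frac{c_1\kappa_-}{80},\qquad K=\frac{C_0}\eta,$$
where $\eta=\eta(\theta)$ is from (L2). Set
$$r=K\sqrt{\varepsilon/L},\qquad h=\frac{Lr^3}{C_0},\qquad A=\frac b{Lr^3}=\frac M{K^3},\qquad s=\frac\sigma r .$$
Let $n$ be the largest integer with $2^n<c_2N/C_0$.

For $C$ large, the hypotheses of Theorem 2 give $n\ge1$, $A\ge\max\{100,2/\theta\}$ and $s\ge\max\{5,n^3\}$. In case (a) use the first landscape. In case (b) we have $A\le s^3$, and we use the second. In both cases $d\ge k+n+1$. Define
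$$f^0(x,y)=h\,G(\xi/r,\,y/r),\qquad f_{a,j,i}(x,y)=h\,G_{a,j,i}(x/r,\,y/r).$$
Since $hA=b/C_0$ and $hC_0/r^3=L$, all these functions lie in $\mathcal F_d(b,L)$.

At a point where $f^0$ has $m\le\varepsilon$, we have $\|\nabla_yG\|\le C_0/K^2\le\eta$ and $\lambda_{\max}\nabla_y^2G\le C_0/K=\eta$. So (L2) gives
$$m\le\varepsilon\ \text{ for }f^0\quad\Longrightarrow\quad G\ge(1-\theta)A.\tag{5}$$

### 5.4 Proof of Theorem 2

Measure lengths in units of $r$ and values in units of $h$. Suppose the algorithm makes at most $Q$ queries. Fix its random seed, run it on $f^0$, and let $(x^\star,y^\star)$ be the output. Draw $(a,j,i)$ uniformly at random.

Say that $(a,j)$ is *hit* if a query or the output of this run lies in the closed set
$$\{(x,y):\ x\in\operatorname{supp}W_a,\ \ G(\xi,y)-j\in\operatorname{supp}\beta\}.$$
These sets are pairwise disjoint, so $(a,j)$ is hit with probability at most $(Q+1)/(2^n|J|)$. If it is not hit, the run on $f_{a,j,i}$ is the same as the run on $f^0$, and the two functions agree near the output.

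Let $I=i-x_0^\star/s+[0,1]$, taken modulo 20. Call $i$ *exposed* if $I\subset[2,9]$ or $I\subset[11,18]$. At least 12 of the 20 values of $i$ are exposed.

**Claim.** If $(a,j)$ is not hit and $i$ is exposed, then $(x^\star,y^\star)$ is not an $(\varepsilon^\star,\sigma)$-equilibrium of $f_{a,j,i}$ for any $\varepsilon^\star\in(0,\varepsilon]$.

*Proof.* Suppose it is one. Let $g$ and $g^0$ be the greedy max functions of $f_{a,j,i}$ and $f^0$ at tolerance $\varepsilon^\star$, and let $V=g(x^\star,y^\star)$. Since $f_{a,j,i}=f^0$ near the output, (5) gives $(1-\theta)A\le V\le A$. By (5) and Lemma 8, $g^0\ge(1-\theta)A$ everywhere.

With $x'=x^\star+s\zeta$, put
$$u=(V-g(x',y^\star))_+,\qquad u^0=(V-g^0(x',y^\star))_+ .$$
Then $0\le u^0\le\theta A$, and $u^0$ does not depend on $\zeta_0$. The difference $u-u^0$ has three properties.

* It vanishes when $W_a(x')\chi_i(x')=0$, because then $f_{a,j,i}(x',\cdot)=f^0(x',\cdot)$.
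* It is always at least $-\theta A$.
* When $\omega W_a\chi_i=1$ at $x'$ and $G(\xi',y^\star)\le0.7A$, the plateau gives $g(x',y^\star)\le0.8A+1$. Then $u-u^0\ge(0.2-2\theta)A-1\ge A/10$.

Let $R(t)=\mathbb E[u-u^0\mid\zeta_0=t]$. This function is 20-periodic and vanishes outside $I+20\mathbb Z$. By (4), (L3) and the independence of the coordinates of $\zeta$,
$$R\ge-2\theta A2^{-n}\ \text{ on }I,\qquad R\ge\Big(\frac{c_1}{20}-2\theta\Big)A2^{-n}\ \text{ on the middle half of }I .$$
Since $u^0$ is independent of $\zeta_0$,
$$\mathbb E[\zeta_0u]=\int_I\Gamma_1R,\qquad\mathbb E[(\zeta_0^2-1)u]=\int_I\Gamma_2R .$$
As $i$ is exposed, $\Gamma_1$ has constant sign on $I$ and $\Gamma_2$ is positive there. So both $|\mathbb E[\zeta_0u]|$ and $\mathbb E[(\zeta_0^2-1)u]$ are at least
$$\Big(\frac{c_1\kappa_-}{40}-2\theta\kappa_+\Big)A2^{-n}=c_2A2^{-n}.$$

In the original units this quantity is $c_2b\,2^{-n}/C_0$, which exceeds $\gamma$ by the choice of $n$. By (2),
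$$\|\nabla S(x^\star)\|>\gamma/\sigma\qquad\text{and}\qquad\lambda_{\min}\nabla^2S(x^\star)<-\gamma/\sigma^2 .$$
If $\gamma=\varepsilon\sigma$, the first inequality contradicts the definition of equilibrium. If $\gamma=\sqrt\varepsilon\,\sigma^2$, the second does. ∎

By the claim, for every seed the success probability over $(a,j,i)$ is at most
$$\frac25+\frac{Q+1}{2^n|J|}.$$
Averaging over seeds, an algorithm that succeeds with probability $1/2$ on every instance must have
$$Q+1\ge\frac{2^n|J|}{10}\ge\frac1{10}\cdot\frac{c_2N}{2C_0}\cdot\frac M{20K^3}.$$
Since $N,M\ge C$, this gives $Q\ge cNM$. ∎

## References

**[BCCH]** M. Bernasconi, M. Castiglioni, A. Celli, A. Hollender. Min-max optimization requires exponentially many queries. arXiv:2605.13806, 2026.

**[DSZ]** C. Daskalakis, S. Skoulakis, M. Zampetakis. The complexity of constrained min-max optimization. STOC 2021; arXiv:2009.09623.

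**[KMSV]** V. Keswani, O. Mangoubi, S. Sachdeva, N. K. Vishnoi. A convergent and dimension-independent min-max optimization algorithm. ICML 2022; arXiv:2006.12376.

**[MV]** O. Mangoubi, N. K. Vishnoi. Greedy adversarial equilibrium: an efficient alternative to nonconvex-nonconcave min-max optimization. STOC 2021, 896–909; arXiv:2006.12363. Statements here are quoted from the arXiv version. I have not consulted the journal version (*Mathematics of Operations Research*, doi:10.1287/moor.2023.0262).

**[NP]** Y. Nesterov, B. T. Polyak. Cubic regularization of Newton method and its global performance. *Mathematical Programming* 108 (2006), 177–205.
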